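\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}

\title[The chromatic number of triangle-free $n$-vertex graphs]{Large triangle-free graphs have chromatic number at most $1.72\sqrt{n/\ln n}$ and can reach $1.21\sqrt{n/\ln n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1967, Erd\H{o}s asked how large the chromatic number of a triangle-free graph on $n$ vertices can be. The answer has order $\sqrt{n/\ln n}$. By results of Hefty, Horn, King and Pfender and of Davies and Illingworth, the leading constant lies between $1$ and $2$.

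In this article, we improve both ends of this interval, showing that the constant lies between $2/\sqrt e=1.213\dots$ and $\sqrt{8/e}=1.715\dots$. The upper bound also holds for list coloring. The ratio of $\sqrt2$ between the two bounds is the same as between the best known bounds on the independence number. We prove corresponding results in terms of the number of edges. The upper bounds combine a fixed point argument with the weight process that Martinsson introduced to prove Harris' conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{list chromatic number} $\chi_\ell(G)$ of a graph $G$ is the least $k$ such that, whenever every vertex is given a list of $k$ colors, $G$ has a proper coloring in which each vertex uses a color from its list. Together with the independence number $\alpha(G)$, the fractional chromatic number $\chi_f(G)$ and the chromatic number $\chi(G)$, it satisfies
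$$\frac{n}{\alpha(G)}\leq \chi_f(G)\leq \chi(G)\leq \chi_\ell(G)$$
for every graph on $n$ vertices.

Maximizing the first of these quantities over triangle-free graphs amounts to estimating the Ramsey number $R(3,k)$. Its order of magnitude was found by Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and by Kim \cite{Kim}. Shearer \cite{Shearer} proved that $n/\alpha(G)\leq(\sqrt2+o(1))\sqrt{n/\ln n}$, and Hefty, Horn, King and Pfender \cite{HHKP}, building on work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, constructed triangle-free graphs with $n/\alpha(G)\geq(1-o(1))\sqrt{n/\ln n}$. Martinsson and Steiner \cite{MS} extended Shearer's upper bound to $\chi_f(G)$. For the first two quantities, the leading constant is therefore known up to a factor of $\sqrt 2$. The question for the third goes back to Erd\H{o}s \cite{Erdos}.

\begin{problem}[Erd\H{o}s, 1967]\label{prob}
Determine the largest chromatic number of a triangle-free graph with $n$ vertices, and of a triangle-free graph with $m$ edges.
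\end{problem}

Here the gap has been wider. Repeatedly removing a large independent set gives $\chi(G)\leq(2\sqrt2+o(1))\sqrt{n/\ln n}$, and Poljak and Tuza \cite{PT} showed that $\chi(G)=O(m^{1/3}/(\ln m)^{2/3})$. The best upper bounds to date are those of Davies and Illingworth \cite{DI},
$$\chi(G)\leq (2+o(1))\sqrt{\frac n{\ln n}}\qquad\text{and}\qquad \chi(G)\leq (3^{5/3}+o(1))\frac{m^{1/3}}{(\ln m)^{2/3}},$$
where $3^{5/3}=6.24\dots$. They also proved such bounds for $\chi_\ell(G)$ with larger constants, as had been conjectured by Cames van Batenburg, de Joannis de Verclos, Kang and Pirot \cite{CJKP}. In the other direction, the best lower bounds that we know of come from the inequality $\chi(G)\geq n/\alpha(G)$.

We improve all of these estimates. Our first result is the following.

\begin{theorem}\label{thm:upper}
Let $G$ be a triangle-free graph with at most $n$ vertices and at most $m$ edges. Then, as $n\to\infty$ and as $m\to\infty$ respectively,
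$$\chi_\ell(G)\leq\left(\sqrt{\frac8e}+o(1)\right)\sqrt{\frac n{\ln n}}\qquad\text{and}\qquad \chi_\ell(G)\leq\left(\frac32\Big(\frac{18}{e}\Big)^{1/3}+o(1)\right)\frac{m^{1/3}}{(\ln m)^{2/3}}.$$
\end{theorem}

The constants are $1.715\dots$ and $2.816\dots$, so both bounds are new even for the ordinary chromatic number. The factor $e$ also appears on the other side.

\begin{theorem}\label{thm:lower}
There are triangle-free graphs $G$ with $n$ vertices, and $G'$ with at most $m$ edges, such that
$$\chi(G)\geq\left(\frac2{\sqrt e}-o(1)\right)\sqrt{\frac n{\ln n}}\qquad\text{and}\qquad \chi(G')\geq\left(\frac32\Big(\frac{9}{2e}\Big)^{1/3}-o(1)\right)\frac{m^{1/3}}{(\ln m)^{2/3}}.$$
\end{theorem}

These constants are $1.213\dots$ and $1.774\dots$. Inverting the bounds, the smallest order $h(k)$ of a triangle-free graph with chromatic number $k$ satisfies
$$\left(\frac e4-o(1)\right)k^2\ln k\leq h(k)\leq\left(\frac e2+o(1)\right)k^2\ln k,$$
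where the previous constants were $\frac12$ and $2$. Thus $h(k)$ is now known up to a factor of $2$, just as $R(3,k)$ is. Moreover, if the graphs of \cite{HHKP} are asymptotically optimal for $R(3,k)$, then Theorem \ref{thm:lower} shows that the answer to Problem \ref{prob} exceeds the largest value of $n/\alpha(G)$ by a constant factor.

The following informal calculation explains the constants. In a $d$-regular triangle-free graph, use $zn/d$ random neighborhoods as color classes. We expect about an $e^{-z}$ fraction of the vertices to remain, inducing a graph of degree about $\rho=e^{-z}d$, which needs about $\rho/\ln\rho$ further colors. The first step costs $ze^{-z}n/\rho\leq n/(e\rho)$ colors. We prove that the same trade-off is available in every triangle-free graph, and Theorem \ref{thm:upper} is a consequence.

\begin{theorem}\label{thm:general}
For every $\eps>0$, the following holds for all sufficiently large $\rho$. Let $G$ be a triangle-free graph with $n\leq\rho^2$ vertices and $m$ edges, in which every vertex has a list of at least
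$$\min\left\{\frac{n}{e\rho},\frac{m}{e\rho^2}\right\}+\frac{\eps n}{\rho}+(1+\eps)\frac{\rho}{\ln\rho}$$
colors. Then all but at most $\eps n$ vertices can be properly colored from their lists.
\end{theorem}

There are two obstacles to making the calculation rigorous. The graph may be far from regular, which we handle by sampling neighborhoods from a measure given by Brouwer's fixed point theorem. More seriously, the remaining degrees need not be concentrated: in a complete bipartite graph, each side is either colored entirely or left untouched. For this we use the idea behind Martinsson's proof \cite{Martinsson} of Harris' conjecture. Vertex weights are randomly set to zero or increased in a way that preserves their expectations, and each vertex is analyzed under the measure tilted by its own weight. We choose the updates so that the edges responsible for the lack of concentration disappear under the tilt.

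Our results do not determine the constants in Problem \ref{prob}. However, what separates Theorems \ref{thm:upper} and \ref{thm:lower} is exactly the familiar factor of $2$ between Shearer's bound and the independence number of a random graph; see Remark \ref{rem:two}. We expect the lower bound to be the truth.

\begin{conjecture}
Every triangle-free graph $G$ on $n$ vertices satisfies $\chi_\ell(G)\leq(2/\sqrt e+o(1))\sqrt{n/\ln n}$.
\end{conjecture}

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:general}}

For a function $w$ on the vertices and a set $T$, write $w(T)=\sum_{v\in T}w(v)$. Let $G=(V,E)$ be triangle-free, let $0<\eps<\frac12$, and let $w_0:V\to\mathbb R_{\geq0}$. We use the following variant of the process in \cite{Martinsson}.

Start with $w=w_0$ and $I=\emptyset$. At the start and after every step, reset each weight larger than $\eps$ to $0$. As long as some weight is positive, choose a uniformly random vertex $y$ and proceed as follows.
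\begin{itemize}
\item With probability $1-e^{-w(y)}$, add $y$ to $I$ and set the weights of $y$ and its neighbors to $0$.
\item Otherwise, multiply the weights of the neighbors of $y$ by $e^{w(y)}$.
\end{itemize}
A positive weight never decreases except to $0$, and a zero weight stays zero. Hence the process ends almost surely, and $I$ is an independent set in the support of $w_0$. Write $\ln^+t=\max\{\ln t,0\}$ and
$$\phi_v(w):=\frac{w(v)\ln^+(\eps/w(v))}{1+w(N(v))},$$
with $\phi_v(w)=0$ if $w(v)=0$. The next lemma is a form of the weighted local Shearer bound of Martinsson and Steiner \cite{MS}, and its proof adapts their argument.

\begin{lemma}\label{lem:process}
Every vertex $v$ satisfies $\P(v\in I)\geq(1-2\eps)\phi_v(w_0)$.
\end{lemma}
\begin{proof}
Put $c=1-2\eps$. The variable $\psi=\mathbf 1_{v\in I}+c\phi_v(w)$ is bounded and equals $\mathbf 1_{v\in I}$ at the end, so it suffices to show that it is a submartingale. Resetting weights larger than $\eps$ cannot decrease $\phi_v$, and $\psi$ is constant once $w(v)=0$. So consider a step with $a:=w(v)\in(0,\eps]$, and put $R=w(N(v))$ and $\phi=\phi_v(w)\leq\eps/e$. We condition on $y$.

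If $y=v$, the expected change of $\psi$ is at least
$$1-e^{-a}+c(e^{-2a}-1)\phi\geq a(1-a/2-2\phi)\geq ca.$$
If $y\in N(v)$, then $w(v)$ becomes $ae^{w(y)}$ with probability $e^{-w(y)}$. In that case $R$ does not change, as $G$ is triangle-free. So the expected change is at least $-ca\,w(y)/(1+R)$, and these terms sum to at least $-ca$. For any other $y$, the weight of $v$ is unchanged and $R$ is preserved in expectation, so the expected change is nonnegative by Jensen's inequality. Averaging over $y$ completes the proof.
\end{proof}

We will color in rounds that use disjoint sets of colors. The following standard device provides these sets.

\begin{lemma}\label{lem:split}
Suppose that $n$ lists of size $k\geq k_1+\dots+k_t+tk^{2/3}$ are given, where $nt<\exp(2k^{1/3})$. Then the colors can be partitioned into $t$ classes so that, for every $i$, each list has at least $k_i$ colors in class $i$.
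\end{lemma}
\begin{proof}
Assign the colors independently, using class $i$ with probability at least $(k_i+k^{2/3})/k$. By Hoeffding's inequality, a given list and class fail with probability at most $\exp(-2k^{1/3})$.
\end{proof}

Let $I$ be a random independent set, and suppose that every list has size exactly $k$. In a \emph{round of size $k$ based on $I$}, we take an independent copy $I_c$ of $I$ for each color $c$. A vertex $v$ that lies in $I_c$ for some $c$ in its list receives such a color. Otherwise $v$ is \emph{missed}, which has probability $(1-\P(v\in I))^k$. The resulting partial coloring is proper.

\begin{lemma}\label{lem:round}
Let $W$ be the set of missed vertices, let $T\subseteq V$, and let $x:T\to[0,X]$. Then $\Var x(T\cap W)\leq X^2k\,\E|I\cap T|^2$.
\end{lemma}
\begin{proof}
Fix $z,z'\in T$, possibly equal. Let $a_c$, $b_c$ and $j_c$ be the probabilities that color $c$ is offered to $z$, to $z'$ and to both, where $c$ is offered to a vertex if it is in its list and $I_c$ contains the vertex. The covariance of the indicators of $z\in W$ and $z'\in W$ is
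$$\prod_c(1-a_c-b_c+j_c)-\prod_c(1-a_c)(1-b_c)\leq\sum_cj_c\leq k\,\P(z,z'\in I),$$
by telescoping, since all factors lie in $[0,1]$. Now sum over $z$ and $z'$.
\end{proof}

We turn to Theorem \ref{thm:general}. Fix $0<\eps<1/100$, let $G$ and $\rho$ be as in the theorem, and put $\mu=\min\{n/(e\rho),m/(e\rho^2)\}$. Until the end of its proof, asymptotic notation refers to $\rho\to\infty$, and may depend on $\eps$ but not on $G$.

\begin{claim}\label{claim:fixed}
There is $\nu:V\to(0,1/\rho]$ such that, with $s(v):=\nu(N(v))$ and $x(v):=s(v)+\eps$,
\begin{equation}\label{eq:fixed}
\rho\,\nu(v)=x(v)e^{-s(v)}\qquad\text{for all }v\in V.
\end{equation}
Moreover, $\nu(V)\leq\mu+3\eps n/\rho$.
\end{claim}
\begin{proof}
Since $0<(s+\eps)e^{-s}\leq1$ for $s\geq0$, Brouwer's theorem on $[0,1/\rho]^V$ gives a solution. Let $Q=\sum_vs(v)e^{-s(v)}$, so that $\nu(V)\leq(Q+\eps n)/\rho$. The inequality $se^{-s}\leq1/e$ gives $Q\leq n/e$. By \eqref{eq:fixed}, it also gives
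$$Q=\sum_v\sum_{z\in N(v)}\nu(z)e^{-s(v)}=\frac1\rho\sum_{vz\in E}\big(s(v)+s(z)+2\eps\big)e^{-s(v)-s(z)}\leq\frac{(1+2e\eps)m}{e\rho}.$$
Hence $Q/\rho\leq(1+2e\eps)\mu\leq\mu+2\eps n/\rho$.
\end{proof}

Let $K=\ln(1/\eps)$, $V_0=\{v:s(v)\leq K\}$ and $N_0(v)=N(v)\cap V_0$. Every $v\in V_0$ has $\eps\leq x(v)\leq K+1$ and $\nu(v)\geq\eps^2/\rho$. Consequently,
$$|N_0(v)|\leq D:=K\rho/\eps^2\qquad\text{for all }v\in V_0.$$
As $D/\rho$ depends only on $\eps$, we can choose $\delta=\delta(\eps)>0$ such that
\begin{equation}\label{eq:delta}
(K+1)^2D(\delta D+K\delta\rho)\leq\eps^5\rho^2.
\end{equation}
For $v\in V_0$, let $Y(v)=\{y\in V:|N_0(v)\cap N(y)|\geq\delta\rho\}$. Since $G$ is triangle-free, $Y(v)$ is disjoint from $N(v)$. Double counting gives
$$\nu(Y(v))\leq\frac1{\delta\rho}\sum_{z\in N_0(v)}s(z)\leq\frac{KD}{\delta\rho}=:B=O(1).$$
Call $z\in N_0(v)$ a \emph{heavy} neighbor of $v$ if $\nu(N(z)\cap Y(v))\geq\delta$, and a \emph{light} neighbor otherwise. Let $T_v$ be the set of light neighbors of $v$. A set $U\subseteq V_0$ is \emph{$r$-sparse} if
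$$x(T_v\cap U)\leq r\,x(v)\qquad\text{for all }v\in U.$$

\begin{claim}\label{claim:first}
After a suitable round of size $k_*:=\lceil\nu(V)\rceil$, one can choose a $(1+\eps)\rho$-sparse set $U_0$ of missed vertices such that each vertex is missed and outside $U_0$ with probability at most $\eps$.
\end{claim}
\begin{proof}
Let $I=N(y)$ with probability $\nu(y)/k_*$ for each $y\in V$, and let $I=\emptyset$ with the remaining probability. Let $W$ be the set of missed vertices. Then $\P(z\in W)\leq e^{-s(z)}$, which is at most $\eps$ for $z\notin V_0$. For $v\in V_0$, \eqref{eq:fixed} gives
$$\E\,x(T_v\cap W)\leq\sum_{z\in N(v)}x(z)e^{-s(z)}=\rho s(v)\leq\rho x(v).$$
By separating the cases $y\in Y(v)$ and $y\notin Y(v)$, we also get
$$k_*\E|I\cap T_v|^2\leq\sum_{z\in T_v}\sum_{y\in N(z)}\nu(y)|N(y)\cap N_0(v)|\leq D(\delta D+K\delta\rho).$$
By Lemma \ref{lem:round} and \eqref{eq:delta}, $\Var x(T_v\cap W)\leq\eps^5\rho^2$. As $\eps\rho x(v)\geq\eps^2\rho$, Chebyshev's inequality shows that $x(T_v\cap W)>(1+\eps)\rho x(v)$ with probability at most $\eps$. Let $U_0$ consist of the vertices $v\in W\cap V_0$ for which this does not happen.
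\end{proof}

Sparseness says nothing about heavy neighbors. We remove their influence by a random reweighting that preserves expectations. Similar steps, which favor one independent set at the expense of nearby vertices, are used for graphs with triangles; see \cite{Dhawan,OpenAI}.

\begin{claim}\label{claim:mult}
There are random variables $M(v)\in\{0\}\cup[1,\infty)$ for $v\in V_0$, and a random set $S$ containing each vertex independently with probability $1/\ln\rho$, such that for every $v\in V_0$:
\begin{enumerate}[(i)]
\item $M(v)=0$ if $v\notin S$;
\item $\E M(v)=1$ and $\E[M(v)\ln M(v)]=O(\ln\ln\rho)$, where $0\ln0=0$;
\item $\E[M(v)M(z)]$ is at most $1+\eps$ if $z$ is a light neighbor of $v$, and at most $\xi:=\eps^3\rho/((K+1)D)$ if $z$ is a heavy neighbor of $v$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $\theta>0$ with $2e^{-\theta\delta}\leq\xi$, and then $\gamma\in(0,\frac12)$ with $e^{2\gamma\theta B}\leq1+\eps$. Both depend only on $\eps$. Let $\pi_y=\theta\nu(y)<1$ and $Z(y)=\{v\in V_0:y\in Y(v)\}$, and recall that $Z(y)\cap N(y)=\emptyset$. Start with $M(v)=\mathbf 1_{v\in S}\ln\rho$. Then, independently of $S$ and independently for each $y\in V$, do the following.
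\begin{itemize}
\item With probability $\gamma\pi_y$, multiply $M$ by $1/\gamma$ on $N_0(y)$ and by $0$ on $Z(y)$.
\item With probability $(1-\gamma)\pi_y$, multiply $M$ by $0$ on $N_0(y)$ and by $1/(1-\gamma)$ on $Z(y)$.
\item With probability $1-\pi_y$, do nothing.
\end{itemize}
Each $M(v)$ is a product of independent factors of mean $1$. Therefore $\E M(v)=1$ and
$$\E[M(v)\ln M(v)]=\ln\ln\rho+\theta s(v)\ln\frac1\gamma+\theta\nu(Y(v))\ln\frac1{1-\gamma}=O(\ln\ln\rho).$$
Now let $z\in N_0(v)$, and consider the factor that $y$ contributes to $\E[M(v)M(z)]$. The vertices $v$ and $z$ are not both in $N(y)$. The factor is $1-\pi_y$ if one of them lies in $N(y)$ and the other in $Z(y)$. It is $1+\pi_y\gamma/(1-\gamma)$ if both lie in $Z(y)$, and it is $1$ in all other cases. Hence
$$\E[M(v)M(z)]\leq\exp\big(2\gamma\theta B-\theta\nu(N(z)\cap Y(v))\big),$$
which gives (iii).
\end{proof}

\begin{claim}\label{claim:sample}
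Let $\eps\rho\leq r\leq2\rho$ and let $U$ be $r$-sparse. There is a random independent set $I\subseteq U$ such that
$$\P(v\in I)=p:=(1-7\eps)\frac{\ln\rho}{r}\qquad\text{for all }v\in U,$$
and $\E|I\cap T|^2=o(p\rho^2)$ for every $T\subseteq U$ with $|T|\leq D$.
\end{claim}
\begin{proof}
Put $\eta=\eps^2r$. Sample $M$, and run the weight process with $w_0=xM/\eta$ on $U$ and $w_0=0$ elsewhere. Fix $v\in U$ and let $R=\sum_{z\in N(v)\cap U}x(z)M(z)$. Write $\tilde\P$ and $\tilde\E$ for probability and expectation under the measure with density $M(v)$. By Lemma \ref{lem:process},
$$\P(v\in I)\geq(1-2\eps)\,x(v)\,\tilde\E\left[\frac{\ln^+\big(\eps\eta/(x(v)M(v))\big)}{\eta+R}\right].$$
By Claim \ref{claim:mult}(iii), sparseness, and the bounds $x(v)\geq\eps$ and $r\geq\eps\rho$,
$$\tilde\E[\eta+R]\leq\eta+(1+\eps)rx(v)+\xi(K+1)D\leq(1+3\eps)rx(v).$$
Under $\tilde\P$, the variable $\ln M(v)$ is nonnegative and has mean $O(\ln\ln\rho)$. So $\tilde\P(M(v)>\rho^{\eps/2})=o(1)$ by Markov's inequality. Outside this event, the numerator above is at least $(1-\eps)\ln\rho$. Jensen's inequality now gives
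$$\P(v\in I)\geq(1-2\eps)(1-\eps)\,x(v)\ln\rho\left(\frac1{(1+3\eps)rx(v)}-\frac{o(1)}\eta\right)\geq p.$$
Deleting vertices from $I$ independently with suitable probabilities makes this an equality for all $v\in U$.

Finally, $I\subseteq S$. By Chernoff's bound, $|S\cap T|>2D/\ln\rho$ has probability at most $e^{-D/(3\ln\rho)}$. Hence
$$\E|I\cap T|^2\leq\frac{2D}{\ln\rho}\,pD+D^2e^{-D/(3\ln\rho)}=o(p\rho^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
After rescaling $\eps$, it suffices to show that lists of size
$$k=\left\lceil\mu+\frac{3\eps n}{\rho}+(1+12\eps)\frac{\rho}{\ln\rho}\right\rceil=O(\rho)$$
allow us to color all but $3\eps n$ vertices. Let $r_j=(1+\eps)(1-\eps+9\eps^2)^j\rho$, let $J=O(1)$ be the first index with $r_J<\eps\rho$, and put $k_j=\lceil\eps r_j/\ln\rho\rceil$ for $0\leq j<J$. Then
$$\sum_{j<J}k_j\leq J+\frac{1+\eps}{1-9\eps}\cdot\frac\rho{\ln\rho}\leq J+(1+11\eps)\frac\rho{\ln\rho}.$$
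By Claim \ref{claim:fixed} and Lemma \ref{lem:split}, we can run rounds of sizes $k_*,k_0,\dots,k_{J-1}$ on disjoint sets of colors. The first of these is the round from Claim \ref{claim:first}, which yields an $r_0$-sparse set $U_0$.

Suppose that an $r_j$-sparse set $U_j$ of uncolored vertices has been chosen, where $j<J$, and condition on the history. Run a round of size $k_j$ based on the random set that Claim \ref{claim:sample} gives for $U_j$ and $r_j$. Let $W$ be the set of missed vertices of $U_j$. Each vertex of $U_j$ lies in $W$ with probability at most
$$e^{-\eps(1-7\eps)}\leq1-\eps+8\eps^2.$$
For $v\in U_j$, the variable $x(T_v\cap W)$ therefore has mean at most $(1-\eps+8\eps^2)r_jx(v)$. By Lemma \ref{lem:round}, its variance is $o(k_jp\rho^2)=o(\rho^2)$. So it exceeds $r_{j+1}x(v)$ with probability $o(1)$. Discard the vertices of $W$ for which this happens, and let $U_{j+1}$ be the rest of $W$. This set is $r_{j+1}$-sparse.

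A vertex that ends up uncolored was left out of $U_0$ while uncolored, was discarded later, or lies in $U_J$. These events have probabilities at most $\eps$, $o(1)$ and $r_J/r_0<\eps$. Some outcome thus leaves at most $3\eps n$ vertices uncolored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix a small $\eps>0$. For large $N$, apply Theorem \ref{thm:general} with $\rho=\sqrt{N\ln N/(2e)}$. It shows that, in a triangle-free graph with at most $N$ vertices, lists of size
$$g(N):=\big(\sqrt{8/e}+4\eps\big)\sqrt{N/\ln N}$$
suffice to color all but $\eps N$ vertices. Let $t=O(\ln n)$ be the first index with $\eps^tn\leq n^{1/3}$. We apply this statement for $N=n,\eps n,\dots,\eps^{t-1}n$ in turn, each time to the uncolored vertices and with new colors. We finish greedily with lists of size $\lceil n^{1/3}\rceil$. Since $\ln N\geq\frac13\ln n$ at every stage, the required list sizes add up to $(\sqrt{8/e}+O(\sqrt\eps))\sqrt{n/\ln n}$. Lemma \ref{lem:split} provides the disjoint sets of colors at a further cost of $o(\sqrt{n/\ln n})$. This proves the first bound.

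For the second, remove isolated vertices, fix a small $\zeta>0$, and let $\rho=(2m\ln m/(3e))^{1/3}$. The implied constants below are absolute. By Molloy's theorem \cite{Molloy}, triangle-free graphs of maximum degree at most $\Delta$ have list chromatic number at most $(1+o(1))\Delta/\ln\Delta$. So the vertices of degree at most $\zeta\rho$ can be colored from lists of size $O(\zeta\rho/\ln\rho)$. There are at most $2m/(\zeta\rho)=O(\zeta^{-1}\rho^2/\ln\rho)$ other vertices. By Theorem \ref{thm:general} with $\eps=\zeta^3$, all but $O(\zeta^2\rho^2/\ln\rho)$ of them can be colored from lists of size
$$\frac m{e\rho^2}+(1+O(\zeta^2))\frac\rho{\ln\rho}\leq\left(\frac92+O(\zeta^2)\right)\frac\rho{\ln m}.$$
By the first bound, lists of size $O(\zeta\rho/\ln\rho)$ suffice for the rest. Lemma \ref{lem:split} now gives $\chi_\ell(G)\leq(\frac92+O(\zeta))\rho/\ln m$. This is the claimed bound, since $\frac92(2/(3e))^{1/3}=\frac32(18/e)^{1/3}$.
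\end{proof}

\begin{remark}\label{rem:two}
The value of $p$ in Claim \ref{claim:sample} corresponds to Shearer's bound. If that claim held with $2p$ in place of $p$, then the term $\rho/\ln\rho$ in Theorem \ref{thm:general} could be halved, and optimizing $\rho$ would give exactly the constants of Theorem \ref{thm:lower}. We do not know whether such a strengthening is true.
\end{remark}

\section{Proof of Theorem \ref{thm:lower}}

We use a variant of the construction of Hefty, Horn, King and Pfender \cite{HHKP}, which overlays blow-ups of two random graphs. The idea of classifying vertex sets by their two projections is also theirs. We work at a higher density than is optimal for $R(3,k)$. This creates larger independent sets, but we show that these have a rigid structure and cannot cover the graph efficiently. Theorem \ref{thm:lower} will follow from the next result.

\begin{theorem}\label{thm:density}
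Fix $1\leq a\leq2$. There are triangle-free graphs $G$ with $n$ vertices, at most $(\frac a2+o(1))n^{3/2}\sqrt{\ln n}$ edges, and
$$\chi(G)\geq\left(\frac{1+2\ln a}{a}-o(1)\right)\sqrt{\frac n{\ln n}}.$$
\end{theorem}

Fix $0<\eta<1/100$, and define the constants
$$\kappa=\frac{\eta^2}{70},\quad\eps=\frac\kappa{16},\quad\tau=\frac{160}\kappa,\quad\zeta=\frac\kappa{320\tau^6},\quad t=\left\lceil\frac{10}{\zeta\eps}\right\rceil,\quad\delta=\frac1{2t}.$$
In this section, asymptotic notation refers to $n\to\infty$ with these constants fixed. Put
$$N=\lceil n^{1-\eps}\rceil,\qquad p=\frac a2\sqrt{\frac{\ln n}n},\qquad k_0=\frac{\ln n}{2p}=\frac{\sqrt{n\ln n}}a.$$

Let $V$ be a set of $n$ vertices, and let $A_1$ and $A_2$ be disjoint sets of $N$ \emph{labels} each. For $i=1,2$, let $H_i$ be a binomial random graph on $A_i$ with edge probability $p$, and let $\pi_i:V\to A_i$ be a uniformly random map. All four objects are independent. The \emph{fan} of a label $y\in A_i$ is
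$$F(y)=\{v\in V:\pi_i(v)y\in E(H_i)\}.$$
Join $v$ and $v'$ in $G$ if $\pi_i(v)\pi_i(v')\in E(H_i)$ for some $i$ and no fan contains both $v$ and $v'$.

The graph $G$ is triangle-free. Indeed, two edges $vv'$ and $vv''$ of a triangle would come from the same $H_i$, and then $v',v''\in F(\pi_i(v))$.

\begin{claim}\label{claim:typical}
With probability $1-o(1)$, the following hold for $i=1,2$.
\begin{enumerate}[(i)]
\item Every label has at most $2n^\eps$ preimages and at most $2pN$ neighbors, and any two labels have at most $\lceil3/\eps\rceil$ common neighbors.
\item The graph $H_i$ does not contain the $1$-subdivision of any graph with $t$ vertices and $\lceil2t/\eps\rceil$ edges.
\item For each $j\leq3/p$ and any choice of at most $j$ labels from each of $A_1$ and $A_2$, at least $(e^{-2pj}-\eta)n$ vertices lie in none of their fans.
\end{enumerate}
\end{claim}
\begin{proof}
The first two assertions in (i) follow from Chernoff's bound. The third assertion and (ii) follow from the first moment method, since $Np^2\leq2n^{-\eps}\ln n$, and both $N^2(Np^2)^{3/\eps}$ and $N^t(Np^2)^{2t/\eps}$ tend to $0$.

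For (iii), there are $\exp(O(\sqrt{n\ln n}))$ choices of labels. For each choice, with probability $1-e^{-\Omega(N)}$, at least $(e^{-pj}-\eta/4)N$ labels on each side have no chosen neighbor. Given such $H_1$ and $H_2$, the vertices independently avoid all the chosen fans with probability at least $e^{-2pj}-\eta/2$. Hoeffding's inequality and a union bound complete the proof.
\end{proof}

Under (i), every fan has at most $9k_0$ vertices, a fan with label in $A_i$ has an image of size $o(k_0)$ under $\pi_i$, and two fans with distinct labels in the same $A_i$ share $o(k_0)$ vertices.

\begin{claim}\label{claim:few}
Assume (i) and (ii). Let $I\subseteq V$ have size $k\geq k_0$, and let $Y$ be the set of labels $y$ with $|F(y)\cap I|>\delta k$. Then $|Y|\leq4/\delta$, and at most $\zeta k^2$ pairs of vertices of $I$ lie in a fan whose label is outside $Y$.
\end{claim}
\begin{proof}
Fans from the same side share $o(k)$ vertices, so $|Y\cap A_i|\leq2/\delta$. If the second assertion fails, then for some $i$ more than $\zeta k^2/2$ pairs of $I$ lie in a fan with label in $A_i\setminus Y$. Fix one such label for each of these pairs, and call it the \emph{witness} of the pair.

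Sample $t$ vertices of $I$ independently and uniformly. Call a pair of samples \emph{clean} if it has a witness whose fan contains no third sample. A given pair is clean with probability at least $\zeta(1-t\delta)=\zeta/2$. With probability $1-o(1)$, the samples have distinct labels under $\pi_i$, and none of these labels is the witness of a pair of samples. Here we use that every label has $o(k)$ preimages and that $H_i$ has no loops. So some outcome has these two properties and at least
$$\frac\zeta2\binom t2-o(1)\geq\frac{\zeta t^2}5\geq\frac{2t}\eps$$
clean pairs. Distinct clean pairs have distinct witnesses, which contradicts (ii).
\end{proof}

Call $I\subseteq V$ \emph{bad} if $(1+\eta)k_0<|I|\leq40k_0$ and, for all $y_1\in A_1$ and $y_2\in A_2$, more than $\eta|I|$ vertices of $I$ lie outside $F(y_1)\cup F(y_2)$. Our aim is to show that no bad set is independent.

For a set $I$ of size $k$, let
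$$k_i=|\pi_i(I)|\qquad\text{and}\qquad\sigma=k_1+k_2-k.$$
Choose $I_i\subseteq I$ containing exactly one vertex with each label in $\pi_i(I)$, by a rule that depends only on $I$ and $\pi_i$. Given a set $Y$ of labels, let $\cO_i$ be the set of pairs in $I_i$ whose labels under $\pi_i$ avoid $Y$ and which lie in no fan with label in $Y$. We identify each such pair with its image under $\pi_i$, and let $\cO=\cO(I,Y)$ be the disjoint union of $\cO_1$ and $\cO_2$.

\begin{claim}\label{claim:open}
Assume (i) and (ii). If $I$ is bad and $Y$ is as in Claim \ref{claim:few}, then
\begin{equation}\label{eq:open}
p|\cO|\geq\left(\frac\sigma2+\kappa k\right)\ln n.
\end{equation}
\end{claim}
\begin{proof}
Write $\sigma^+=\max\{\sigma,0\}$. For $y\in Y\cap A_2$, let $c_y=|F(y)\cap I_1|$, and let $b_1$ be the largest of these numbers, or $0$ if there are none. Only $o(k)$ vertices of $I_1$ have their label in $Y\cap A_1$ or lie in a fan with label in $Y\cap A_1$. Thus
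$$|\cO_1|\geq\frac12\Big(k_1^2-\sum_yc_y^2\Big)-o(k^2).$$
Let $F$ be the set of vertices of $I$ that lie in a fan with label in $Y\cap A_2$. Since $|\pi_2(F)|=o(k)$, we have $|F|\leq k-k_2+o(k)=k_1-\sigma+o(k)$. The fans in question overlap in $o(k)$ vertices, so
$$\sum_yc_y\leq|F\cap I_1|+o(k)\leq k_1-\sigma^++o(k).$$
Put $d_1=k_1-\sigma^+-b_1$, so that $d_1\geq-o(k)$. Then
$$\sum_yc_y^2\leq b_1(k_1-\sigma^+)+o(k^2)\leq(k_1-\sigma^+)^2-d_1^2+o(k^2).$$
Define $b_2$ and $d_2$ symmetrically. Adding the resulting bounds on $|\cO_1|$ and $|\cO_2|$ gives
$$|\cO|\geq\sigma^+k+\tfrac12(d_1^2+d_2^2)-o(k^2).$$

The two fans attaining $b_1$ and $b_2$ together contain at least $b_1+b_2-o(k)$ vertices of $I$, because a fan with label in $A_1$ meets $I_1$ in $o(k)$ vertices. As $I$ is bad,
$$|\sigma|+d_1+d_2=k-b_1-b_2\geq\eta k-o(k).$$
Hence one of $|\sigma|$, $d_1$ and $d_2$ is at least $\eta k/4$. Using $pk\geq\frac{1+\eta}2\ln n$ and $(1+\eta)\sigma^+\geq\sigma+\eta|\sigma|$, we conclude that
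$$\frac{p|\cO|}{\ln n}\geq\frac\sigma2+\frac{\eta|\sigma|}2+\frac{d_1^2+d_2^2}{4k}-o(k)\geq\frac\sigma2+\frac{\eta^2k}{64}-o(k).\qedhere$$
\end{proof}

Let $\mathcal E(I,Y)$ be the event that $I$ is independent in $G$, that \eqref{eq:open} holds, and that at most $\zeta k^2$ pairs of $I$ lie in a fan whose label is outside $Y$.

\begin{claim}\label{claim:prob}
For any fixed $Y$ and any fixed $I$ of size $k\leq40k_0$,
$$\P\big(\mathcal E(I,Y)\mid\pi_1,\pi_2\big)\leq n^{-\sigma/2-\kappa k/2}.$$
\end{claim}
\begin{proof}
Reveal the edges of $H_1$ and $H_2$ that meet $Y$. This determines $\cO$, and we may assume that \eqref{eq:open} holds. Next reveal all other pairs of labels outside $\cO$. The pairs in $\cO$ that are edges form a random set $X$, which contains each element of $\cO$ independently with probability $p$.

For $X'\subseteq\cO$, let $\cl(X')$ be the set of elements of $\cO$ whose two vertices would lie in a common fan if $X$ were equal to $X'$. This operation is monotone. Moreover, each $\omega\in\cl(X')$ already belongs to the closure of at most two elements of $X'\setminus\{\omega\}$, which we call its \emph{certificate}. On the event $\mathcal E(I,Y)$, the definitions of $G$ and $\cO$ imply that
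\begin{equation}\label{eq:closed}
X\subseteq\cl(X)\qquad\text{and}\qquad|\cl(X)|\leq2\zeta k^2.
\end{equation}

Consider any set $X$ satisfying \eqref{eq:closed}. Mark its elements independently with probability $1/3$, and let $X_1$ consist of the marked elements whose certificate has no marked element. Then $\E|X_1|\geq\frac4{27}|X|\geq\frac17|X|$. So there is a partition $X=X_0\cup X_1$ with
$$X_1\subseteq\cl(X_0),\qquad|\cl(X_0)|\leq2\zeta k^2,\qquad|X_0|\leq6|X_1|.$$
With $q=p/(1-p)\leq2p$, we have $q^{|X|}\leq(q/\tau)^{|X_0|}(q\tau^6)^{|X_1|}$. Summing first over $X_1$ and then over $X_0$, we see that \eqref{eq:closed} has probability at most
$$(1-p)^{|\cO|}\Big(1+\frac q\tau\Big)^{k^2}(1+q\tau^6)^{2\zeta k^2}\leq\exp\left(-p|\cO|+2pk^2\Big(\frac1\tau+2\zeta\tau^6\Big)\right).$$
Since $pk\leq20\ln n$, the second term in the exponent is at most $\frac\kappa2k\ln n$. The claim now follows from \eqref{eq:open}.
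\end{proof}

\begin{claim}\label{claim:structure}
With probability $1-o(1)$, for every independent set $I$ of $G$ with $|I|>(1+\eta)k_0$, there are $y_1\in A_1$ and $y_2\in A_2$ with $|I\setminus(F(y_1)\cup F(y_2))|\leq\eta|I|$.
\end{claim}
\begin{proof}
Fix $I$ of size $k$ with $k_0\leq k\leq40k_0$, and reveal its labels one at a time. Each label repeats an earlier one with probability at most $k/N$. Therefore
$$\E\,n^{-k_i/2}\leq(n^{-1/2}+k/N)^k\leq n^{-k/2+2\eps k},\qquad\text{and so}\qquad\E\,n^{-\sigma/2}\leq n^{-k/2+4\eps k}.$$
There are $\binom nk\leq n^{k/2}$ choices of $I$, and $n^{O(1)}$ choices of $Y$ with $|Y|\leq4/\delta$. By Claim \ref{claim:prob}, the probability that any of the corresponding events $\mathcal E(I,Y)$ occurs is at most
$$\sum_{k\geq k_0}n^{O(1)+4\eps k-\kappa k/2}=\sum_{k\geq k_0}n^{O(1)-\kappa k/4}=o(1).$$
By Claims \ref{claim:typical}--\ref{claim:open}, with probability $1-o(1)$ property (i) holds and no bad set is independent. Under (i), two fans cover at most $18k_0$ vertices, so every set of size $\lfloor40k_0\rfloor$ is bad. Hence there are no larger independent sets either, and the claim follows.
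\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The expected number of edges of $G$ is at most $pn^2=\frac a2n^{3/2}\sqrt{\ln n}$. By Markov's inequality, we can fix an outcome with at most $(1+\eta)pn^2$ edges that satisfies the conclusions of Claims \ref{claim:typical} and \ref{claim:structure}. We may assume that $\chi:=\chi(G)\leq3/p$, as otherwise there is nothing to prove.

Take an optimal coloring, and let $j$ be the number of its classes with more than $(1+\eta)k_0$ vertices. By Claim \ref{claim:structure}, at most $j$ fans from each side together cover all but $\eta n$ of the vertices in these classes. Claim \ref{claim:typical}(iii) then gives
$$(e^{-2pj}-\eta)n\leq\eta n+(\chi-j)(1+\eta)k_0.$$
Put $z=2pj$ and note that $2pn/k_0=a^2$. Since $z+a^2e^{-z}\geq1+2\ln a$ for all real $z$,
$$2p\chi\geq z+a^2(e^{-z}-3\eta)\geq1+2\ln a-12\eta.$$
As $2p=a\sqrt{\ln n/n}$ and $\eta$ was arbitrary, the theorem follows.
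\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first bound is Theorem \ref{thm:density} with $a=\sqrt e$. For the second, take $a=e^{1/4}$ and choose $n$ so that $m=(\frac a2+o(1))n^{3/2}\sqrt{\ln n}$ and the graph from Theorem \ref{thm:density} has at most $m$ edges. Then
$$\frac{m^{1/3}}{(\ln m)^{2/3}}=(1+o(1))\Big(\frac{2a}9\Big)^{1/3}\sqrt{\frac n{\ln n}},$$
and $\frac{1+2\ln a}a\big(\frac9{2a}\big)^{1/3}=\frac32\big(\frac9{2e}\big)^{1/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{CJKP} W. Cames van Batenburg, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Bipartite induced density in triangle-free graphs, \emph{Electron. J. Combin.} 27 (2020). arXiv:1808.02512.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for the Ramsey numbers $R(3,k)$, arXiv preprint, 2025.

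\bibitem{DI} E. Davies and F. Illingworth, The $\chi$-Ramsey problem for triangle-free graphs, \emph{SIAM J. Discrete Math.} 36 (2022). arXiv:2107.12288.

\bibitem{Dhawan} A. Dhawan, Fractional coloring via entropy, arXiv:2603.17730, 2026.

\bibitem{Erdos} P. Erd\H{o}s, Some remarks on chromatic graphs, \emph{Colloq. Math.} 16 (1967), 253--256.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv preprint, 2025.

\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{Martinsson} A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, arXiv preprint, 2025.

\bibitem{MS} A. Martinsson and R. Steiner, Random independent sets in triangle-free graphs, \emph{Forum Math. Sigma} 13 (2025).

\bibitem{Molloy} M. Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019), 264--284.

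\bibitem{OpenAI} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, 2026.

\bibitem{PT} S. Poljak and Zs. Tuza, Bipartite subgraphs of triangle-free graphs, \emph{SIAM J. Discrete Math.} 7 (1994), 307--313.

\bibitem{Shearer} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.

\end{thebibliography}

\end{document}
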